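\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tan}{\operatorname{Tan}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\begin{abstract}
We prove the Hausdorff density conjecture, in every dimension and codimension, in each subspace of $\ell_1^m$ that contains no isometric copy of $\ell_1^2$: a subset of such a space with Hausdorff density 1 is rectifiable.
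These spaces are polyhedral, so neither strict convexity nor smoothness is available.
They include almost every $d$-dimensional subspace when $m\geq 2d-1$.

In an arbitrary subspace of $\ell_1^m$, we show that a counterexample must have a tangent plane of an explicit degenerate type.
The proofs rest on a rigidity theorem for uniform measures whose heaviest balls are those centred on the support.
\end{abstract}

\title{The Hausdorff density conjecture in subspaces of $\ell_1^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Kirchheim \cite{kirchheim}, if $E$ is an $s$-rectifiable subset of a metric space and $\H^s(E)<\infty$, then
\begin{equation}\label{density}
\lim_{r\to0}\frac{\H^s(E\cap B(x,r))}{(2r)^s}=1\quad\text{for $\H^s$-a.e.\ }x\in E.
\end{equation}
The Hausdorff density conjecture asserts the converse.
In Euclidean space this is the theorem of Besicovitch \cite{besicovitch}, Marstrand \cite{marstrand61} and Mattila \cite{mattila75}, and for $s=1$ it holds in any metric space by Preiss and Ti\v{s}er \cite{preiss-tiser}.
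Bate \cite{bate} recently gave a counterexample with $s=2$.
It is the $\ell_1$-sum of a Cantor set and a line, and it lies in $\ell_1$.

This leaves the conjecture in finite dimensional normed spaces, see \cite{delellis,lorent03}.
The argument of Marstrand and Mattila shows that a set satisfying \eqref{density} is approximately symmetric about its points.
This uses strict convexity, and Wilson \cite{wilson} proved the conjecture for all strictly convex norms.
Much less is known when the unit ball has faces.
Lorent proved that locally 2-uniform measures in $\ell_\infty^3$ are rectifiable \cite{lorent03} and that, for polyhedral norms, densities of non-integer dimension $s<2$ cannot exist \cite{lorent07}.
Del Nin and Merlo \cite{delnin-merlo} excluded non-integer dimensions for every norm on the plane.

We prove the conjecture, for all $s$, in a large class of polyhedral spaces.

\begin{theorem}\label{main}
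Let $V$ be a subspace of $\ell_1^m$ that has no subspace isometric to $\ell_1^2$.
Let $s>0$ and let $E\subset V$ be Borel with $0<\H^s(E)<\infty$.
Then \eqref{density} holds if and only if $s$ is an integer and $E$ is $s$-rectifiable.
\end{theorem}

For example, the theorem applies to the norm $|l_1(x)|+\dots+|l_m(x)|$ on $\R^d$ whenever $m\geq 2d-1$ and any $d$ of the functionals $l_j$ are linearly independent.
Such norms approximate every $d$-dimensional subspace of $L_1$, including $\ell_1^d$.

The hypothesis on $V$ has a geometric meaning.
Any monotone curve in $\ell_1^2$ is a geodesic, and so a plane in $\ell_1^m$ can sometimes be creased without changing its metric.
We need to exclude the following linear algebraic form of this behaviour.

\begin{definition}\label{fold}
A subspace $Y$ of $V\subset\ell_1^m$ \emph{folds} in $V$ if there are a hyperplane $H$ of $Y$, a non-zero $z\in V$ and signs $\epsilon_j=\pm1$ such that $\sum_j\epsilon_jz_j=0$ and the support of $z$ is disjoint from the support of each element of $H$.
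\end{definition}

This is a closed condition on $Y$.
If $\dim Y\geq2$, then $z$ and any non-zero element of $H$ span a copy of $\ell_1^2$.
Thus Theorem \ref{main} is a consequence of the following.

\begin{theorem}\label{structure}
Let $V$ be any subspace of $\ell_1^m$, let $s>0$ and let $E\subset V$ be a Borel set with $0<\H^s(E)<\infty$ that satisfies \eqref{density}.
Then $s$ is an integer and $E=E_r\cup E_f$, where $E_r$ is $s$-rectifiable and, at $\H^s$-a.e.\ point of $E_f$, some tangent measure is Lebesgue measure on an $s$-dimensional subspace that folds in $V$.
\end{theorem}

We do not settle the conjecture for all norms, nor for $\ell_1^m$ itself.
In that space, Theorem \ref{structure} says that a counterexample must have tangent planes on which two of the coordinates are linearly dependent.

The tangent measures of a set satisfying \eqref{density} give mass $r^s$ to each ball of radius $r$ centred on their support, and at most $r^s$ to every other ball of radius $r$.
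We call such measures \emph{extremal}.
We follow the strategy of Preiss \cite{preiss}: some tangent is flat, a tangent that is nearly flat at infinity is flat, and the set of tangents is connected.
For the second step Preiss expands Gaussian integrals using the inner product.
Here we integrate $e^{-\|x\|/R}$ instead, and the basic observation is that each coordinate of a point of the support is a \emph{median} of the resulting probability measure.
This eventually confines the support to a bounded neighbourhood of a plane.
However, the support could still have holes or be disconnected at small scales.
The main step is to rule this out.

\begin{theorem}\label{rigid}
Let $n\geq2$ and let $Y$ be an $n$-dimensional subspace of $V\subset\ell_1^m$ that does not fold in $V$.
An $n$-extremal measure whose support lies in $V$, at a bounded distance from $Y$, is Lebesgue measure on a translate of $Y$.
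\end{theorem}

To prove this we compare the points of the support with a new centre, whose coordinates are quantiles of the one dimensional marginals of the measure.
On average, large balls around the new centre are too heavy unless the measure is flat.

In Section \ref{prelims} we collect facts on extremal measures, tangents and planes.
Section \ref{medians} introduces medians and uses them to find one flat tangent.
Theorem \ref{rigid} is proved in Section \ref{bounded}.
In Section \ref{improve} we extend it to measures that are nearly flat at infinity.
Section \ref{conclusion} contains the proofs of Theorems \ref{main} and \ref{structure}, and Section \ref{examples} the examples.

\section{Preliminaries}\label{prelims}

\subsection{Extremal measures}

We write $\|\cdot\|$ for the $\ell_1$ norm on $\R^m$ and $B(x,r)$ for its closed balls.
Hausdorff measure is defined using $\|\cdot\|$ and the sums $\sum(\diam S_i)^s$.
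The Euclidean norm is $|\cdot|$, and $\dist$ refers to it.
A \emph{plane} is an $n$-dimensional linear subspace.
The distance between planes $Y,Y'$ is the maximum of $\dist(u,Y')$ over unit vectors $u\in Y$; this is a metric.
We let $\L_Y$ be Lebesgue measure on $Y$, normalised so that $\L_Y(B(0,1))=1$, and call its translates \emph{flat}.

\begin{definition}
A non-zero Radon measure $\nu$ on $\R^m$ is \emph{$s$-extremal} if $\nu(B(z,r))\leq r^s$ for all $z\in\R^m$ and $r>0$, with equality whenever $z\in\spt\nu$.
\end{definition}

We always write $X=\spt\nu$.
A \emph{chord} is a difference $v=x'-x$ of points of $X$, and then $\Delta F$ means $F(x')-F(x)$.
If $\nu$ is extremal, so is
\[\nu_{x,r}(S):=r^{-s}\nu(x+rS).\]
A sequence of $s$-extremal measures whose supports meet a fixed ball has a subsequence that converges weak* to an $s$-extremal measure, and the supports then converge locally in the Hausdorff sense.
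This is immediate from the two bounds on balls.

\begin{lemma}\label{full}
Let $\nu\neq0$ be a measure on a plane $Y$ with $\nu(B(x,r))=r^n$ for all $x\in X$ and $r>0$.
Then $\nu=\L_Y$.
\end{lemma}

\begin{proof}
The Lebesgue differentiation theorem gives $\nu=\L_Y|_X$.
Hence $X$ has full $\L_Y$ measure in every ball centred on $X$.
\end{proof}

We say that $X$ is \emph{$(Y,\tau,L)$-flat} in a set $B$ if $\dist(v,Y)\leq\tau|v|$ for every chord with endpoints in $B$ and $|v|\geq L$.

\begin{lemma}\label{dense}
There is $C=C(m)$ with the following property.
Let $\nu$ be $n$-extremal with $0\in X$, let $R\geq C$ and suppose that $X$ is $(Y,1/C,1)$-flat in $B(0,R)$.
Let $\Pi$ be the orthogonal projection onto $Y$.
Then for each $u\in Y\cap B(0,R/C)$ there is a point $f(u)\in X\cap B(0,R)$ with $|\Pi f(u)-u|\leq C$.
\end{lemma}

\begin{proof}
There is $A=A(m)$ such that, if $x\in X$ and $X\cap B(x,A^2)$ lies within distance 1 of $x+Y$, then $\dist(x+u',X)\leq A/2$ for all $u'\in Y$ with $|u'|=A$.
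Otherwise, as $A\to\infty$, the measures $\nu_{x,A}$ would have a limit contradicting Lemma \ref{full}.
Starting from $x=0$, we may therefore reduce $|\Pi x-u|$ by $A/2$ repeatedly until it is at most $A$.
For large $C$, flatness keeps these points in $B(0,R/2)$.
\end{proof}

\subsection{Tangent measures}

Let $E\subset V$ be as in Theorem \ref{structure} and $\mu=2^{-s}\H^s|_E$.
Let $\Tan(E,x)$ be the set of weak* limit points of $\mu_{x,r}$ as $r\to0$.
We fix a metric inducing weak* convergence of Radon measures.

\begin{lemma}\label{tangents}
For $\mu$-a.e.\ $x$, $\Tan(E,x)$ is a non-empty compact set of $s$-extremal measures $\nu$ with $0\in\spt\nu\subset V$.
Moreover, it contains $\nu_{y,r}$ whenever it contains $\nu$, $y\in\spt\nu$ and $r>0$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$.
Let $E_\delta$ be the set of $y\in E$ such that $\mu(B(y,r))\geq(1-\epsilon)r^s$ for all $r<\delta$, and $\mu(B)\leq(1+\epsilon)r^s$ for each ball $B\ni y$ of radius $r<\delta$.
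By \eqref{density} and \cite[2.10.18]{federer}, the $E_\delta$ increase to almost all of $E$ as $\delta\to0$.
At almost every point of $E_\delta$, the set $E\setminus E_\delta$ has density zero.
At such a point, each tangent satisfies the upper bound for all balls and the lower bound for all balls centred on its support.
Letting $\epsilon\to0$ along a sequence gives the first statement.
The second is due to Preiss, see \cite[Theorem 14.16]{mattila}.
\end{proof}

We will use the Marstrand--Mattila criterion \cite[Theorem 16.7]{mattila}: a set of finite $\H^n$ measure in $\R^m$ is $n$-rectifiable if, at almost every point, it has positive lower density and all of its tangent measures are multiples of Lebesgue measure on planes.
This does not depend on the choice of norm.

\subsection{Planes in $\ell_1^m$}

Let
\[K_R(z)=\frac{e^{-\|z\|/R}}{\Gamma(s+1)R^s},\]
where $s=n$ whenever planes are being discussed.
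Fix a plane $Y$, so that $P_Y=K_1\L_Y$ is a probability measure.
For a non-zero linear function $q$ on $Y$, let $w(q)$ be twice the density of $q_\#P_Y$ at 0.
Integrating by parts,
\begin{equation}\label{parts}
\int\sgn q(y)\sum_ku_k\sgn y_k\d P_Y(y)=w(q)q(u)\quad\text{for }u\in Y.
\end{equation}
A coordinate $j$ is \emph{active} if $y\mapsto y_j$ does not vanish identically on $Y$, and we then write $w_j$ for the value of $w$ at this function.

\begin{lemma}\label{form}
Suppose that all coordinates are active.
Let $W=\diag(w_j)$,
\[M_{jk}=\int\sgn y_j\sgn y_k\d P_Y\quad\text{and}\quad Q(z)=\tfrac12z\cdot(W-M)z.\]
Then $\varphi=K_1*\L_Y$ satisfies $\varphi\leq1$ and $\varphi(z)=1-Q(z)+o(|z|^2)$, and $\ker(W-M)=Y$.
\end{lemma}

\begin{proof}
The function $\varphi$ is even and $Y$-invariant.
Differentiating twice shows that it is $C^2$ with $D^2\varphi(0)=M-W$.
As in \cite{ent}, we write $e^{-\|z\|}=\int e^{-\sum t_jz_j^2}\d\lambda(t)$ for a positive measure $\lambda$ on $(0,\infty)^m$.
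Integrating over $Y$ gives $\varphi(z)=\int e^{-d_t(z)^2}\d\lambda'(t)$, where $\lambda'$ is a probability measure and $d_t$ is the distance to $Y$ in the norm $(\sum t_jz_j^2)^{1/2}$.
Thus $\varphi\leq1$ and $1-\varphi(z)\geq c\dist(z,Y)^2$ for small $z$.
\end{proof}

Inactive coordinates require some more notation.
A \emph{sign system} on $Y$ consists of functions $\sigma_1,\dots,\sigma_m\colon Y\to[-1,1]$ of $P_Y$-mean zero, with $\sigma_j=\sgn y_j$ for each active $j$.
Given one, let $M$ be its Gram matrix in $L^2(P_Y)$ and set
\[q_j(u)=(Mu)_j\quad(u\in Y),\qquad\Lambda=I-\diag(\lambda_j)M,\]
where $\lambda_j=1/w_j$ if $j$ is active and $\lambda_j=0$ otherwise.
We call $j$ \emph{straight} if $\sigma_j$ is the sign of a non-zero linear function.
By \eqref{parts}, this function is a positive multiple of $q_j$.
A \emph{class} is a maximal set of straight coordinates whose $q_j$ are proportional.

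\begin{lemma}\label{algebra}
For any sign system, $\ker\Lambda=Y$.
If $Y\subset V$ does not fold in $V$, then no non-zero element of $\Lambda V$ is supported in a single class.
\end{lemma}

\begin{proof}
The equation $\Lambda z=0$ says that the inactive coordinates of $z$ vanish and that its active coordinates lie in $\ker(W-M)$.
So the first statement follows from Lemma \ref{form}.

Suppose that $z\in V$ and that $\psi=\Lambda z$ is supported in a class $J$.
Write $\sigma_j=\epsilon_j\sgn q$ for $j\in J$.
For $u\in Y$ we have $\psi\cdot Mu=Mz\cdot\Lambda u=0$.
By \eqref{parts} this gives $\sum_J\epsilon_j\psi_j=0$.
Hence $M\psi=0$, so $\Lambda(z-\psi)=0$ and $\psi\in z+Y\subset V$.
Every coordinate in $J$ vanishes on $\ker q$.
Since $Y$ does not fold, $\psi=0$.
\end{proof}

\section{Medians}\label{medians}

Let $\nu$ be $s$-extremal.
Since $K_R$ is a mixture of indicator functions of balls,
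\begin{equation}\label{max}
K_R*\nu\leq1\text{ on }\R^m,\qquad K_R*\nu=1\text{ on }X.
\end{equation}
For $x\in X$, let $P_{x,R}$ be the probability measure $K_R(\cdot-x)\nu$.

\begin{lemma}\label{median}
For each $j$, both $\{y:y_j\leq x_j\}$ and $\{y:y_j\geq x_j\}$ have $P_{x,R}$ measure at least $1/2$.
\end{lemma}

\begin{proof}
The right derivative of $K_R*\nu$ at $x$ in the $j$th coordinate equals
\[R^{-1}\big(P_{x,R}\{y_j>x_j\}-P_{x,R}\{y_j\leq x_j\}\big),\]
and is non-positive by \eqref{max}.
The left derivative gives the other inequality.
\end{proof}

This plays the role of the vanishing barycentres in \cite{marstrand64,delnin-merlo}.
It allows us to choose a function $\sigma_j^x\colon\R^m\to[-1,1]$ of $P_{x,R}$-mean zero that is constant on $\{y_j=x_j\}$ and equals $\sgn(y_j-x_j)$ elsewhere.

\begin{lemma}\label{chord}
Suppose that $0\in X$ and let $M^R_{jk}=\int\sigma_j^0\sigma_k^0\d P_{0,R}$.
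There is $U\colon X\to\R^m$ with $U(0)=0$ such that, for $0<\theta\leq1$ and any chord $v=x'-x$ in $B(0,\theta R)$,
\begin{gather}
|\Delta U-M^Rv|\leq C\theta|v|,\label{linear}\\
x_j<x_j'\quad\implies\quad\Delta U_j\geq2R\,P_{0,R}\{x_j<y_j<x'_j\}.\label{monotone}
\end{gather}
In particular, $\Delta U_j>0$ implies $v_j\geq0$.
\end{lemma}

\begin{proof}
By scaling we take $R=1$ and omit it.
Let $U_j(x)=-\int\sigma_j^x\d P_0$.
The function $\sigma_j^x-\sigma_j^{x'}$ does not change sign, and \eqref{monotone} is clear.
With $h(y)=\|y-x\|-\|y-x'\|$, the mean zero conditions give
\begin{equation}\label{shift}
\int(\sigma_j^x-\sigma_j^{x'})\d P_{x'}=\int\sigma_j^x(e^h-1)\d P_x.
\end{equation}
The left hand side is $e^{O(\theta)}\Delta U_j$, and so
\begin{equation}\label{L1}
\int|\sigma_j^x-\sigma_j^{x'}|\d P_0=|\Delta U_j|\leq C|v|.
\end{equation}
By convexity, $\sum v_k\sigma_k^{x'}\leq h\leq\sum v_k\sigma_k^x$.
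Applying \eqref{L1} to the pairs $0,x$ and $0,x'$ shows that the right hand side of \eqref{shift} is $(M^Rv)_j+O(\theta|v|)$.
\end{proof}

Suppose that a sequence of measures $\nu$ and radii $R$ satisfies $\nu_{0,R}\to\L_Y$.
Along a subsequence, the measures $\sigma_j^0P_{0,R}$, rescaled by $R$, converge to $\sigma_jP_Y$ for a sign system $\sigma$ on $Y$.
We call this the \emph{limit sign system}.
If $j$ is straight then $|\sigma_j|=1$, so the convergence is strong and the $j$th row of $M^R$ converges to that of $M$.
Since $\sigma_j$ has mean zero, $j$ is straight as soon as $\sigma_j$ is identically $1$, or identically $-1$, on a half-space $\{q>0\}$.

We next find one flat tangent.
The reduction to a minimal subspace is as in \cite{marstrand64,delnin-merlo}, and the blow-up of a divergence free matrix field is familiar from varifolds \cite{ambrosio-soner}.

\begin{proposition}\label{oneflat}
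Let $x$ satisfy the conclusion of Lemma \ref{tangents}.
Then $s$ is an integer and $\Tan(E,x)$ contains a flat measure.
\end{proposition}

\begin{proof}
Let $Z$ be a subspace of least dimension that supports a tangent, and let $\mathcal T$ be the set of tangents supported in $Z$.
If $y_j$ does not vanish identically on $Z$, then no element of $\mathcal T$ charges a hyperplane $\{y_j=c\}$: blowing up at a density point would contradict minimality.
Thus, writing $\sigma(z)=(\sgn z_j)_j$ with $\sgn0=0$, Lemma \ref{median} gives
\begin{equation}\label{balanced}
\int\sigma(y-z)\d P_{z,R}(y)=0\quad\text{for all }\nu\in\mathcal T,\ z\in X.
\end{equation}
Choose $\nu\in\mathcal T$ that is invariant under translation by a subspace $Y$ of the largest possible dimension.
The matrices
\[A_R(z)=R^{-1}\int(y-z)\,\sigma(y-z)^T\d P_{z,R}(y)\]
are uniformly bounded and have trace $s$.
Integration by parts along $u\in Y$ gives $A_Ru=u$.
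For $\phi\in C_c^2$, \eqref{balanced} and the oddness of $\sigma$ imply
\[\iint(\phi(y)-\phi(z))\sigma(y-z)K_R(y-z)\d\nu(y)\d\nu(z)=0,\]
and so $\int A_R^T\nabla\phi\d\nu=O(R)$ as $R\to0$.
Let $A$ be a weak* limit point of $A_R$ in $L^\infty(\nu)$.
Each column of $A\nu$ is divergence free.
Therefore a blow-up of $\nu$ at a Lebesgue point $z$ of $A$ is invariant under both $Y$ and the range of $A(z)$.
By maximality, this range lies in $Y$.
Since $A(z)$ is the identity on $Y$, its trace $s$ equals $\dim Y$.

Now $\nu=\L_Y\times\beta$ for a measure $\beta$ on $Y^\perp$.
The lower bound on small balls shows that each point of $\spt\beta$ is an atom of mass at least some $c>0$.
So $\spt\beta$ is discrete and, by Lemma \ref{full}, a blow-up of $\nu$ is flat.
\end{proof}

From now on $s=n\geq2$.

\section{Extremal measures at a bounded distance from a plane}\label{bounded}

In this section we prove Theorem \ref{rigid}.
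Fix a plane $Y\subset V$ that does not fold, with orthogonal projection $\Pi$.
A \emph{slab} is a set $\{z:\dist(z,Y)\leq b\}$.
Let $\K$ be the set of extremal measures supported in the intersection of $V$ with a fixed slab; constants may depend on $\K$.
By Lemma \ref{dense} and scaling, for $\nu\in\K$ each $u\in Y$ lies within distance $C$ of a point $f(u)\in X$.
Thus $\K$ is compact, and $Y$ acts on it by translations $\nu\mapsto\nu+u$.
By Lemma \ref{full},
\begin{equation}\label{equi}
\nu_{z,R}\to\L_Y\quad\text{as }R\to\infty,
\end{equation}
uniformly for $\nu\in\K$ and $z$ in any slab.

We first control the inactive coordinates.
Write $x=x^\circ+a(x)$, where $x^\circ$ and $a(x)$ are the active and inactive parts of $x$.
Note that $a$ is bounded on $X$.

\begin{lemma}\label{BV}
As $R\to\infty$, uniformly for $\nu\in\K$ and $\rho\geq2R$,
\[\iint\|a(y)-a(x)\|\d P_{x,R}(y)\,K_\rho(x)\d\nu(x)\leq CR/\rho+o(1).\]
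\end{lemma}

\begin{proof}
For $z=z^\circ$ let $F(z)=R\big(\int K_R(z-y^\circ)\d\nu(y)-1\big)$.
For $x\in X$,
\[F(x^\circ)=R\int(e^{\|a(y)-a(x)\|/R}-1)\d P_{x,R}(y)\geq\int\|a(y)-a(x)\|\d P_{x,R}(y).\]
The partial derivatives of $F$ are $\int\sgn(y_j-z_j)K_R(z-y^\circ)\d\nu(y)$, which are $o(1)$ on slabs by \eqref{equi}.
So $F\geq-o(1)$ on $Y$, and the integral in the statement is at most $C\int FK_\rho\d\L_Y+o(1)$.

For fixed $y\in X$, write $K_\rho(u)=K_\rho(\Pi y)+(K_\rho(u)-K_\rho(\Pi y))$ in
\[\int K_\rho(u)\big(K_R(u-y^\circ)-K_R(u-\Pi y)\big)\d\L_Y(u).\]
The first term gives a non-positive contribution, because $\varphi\leq1$ in Lemma \ref{form}.
The second gives $O(K_\rho(\Pi y)/\rho)$, because the bracket is $O(K_R(u-\Pi y)/R)$.
Also, \eqref{max} implies $K_\rho*\Pi_\#\nu\leq1+C/\rho$.
Integrating in $y$ and commuting the two convolutions on $Y$, we obtain $\int FK_\rho\d\L_Y\leq CR/\rho$.
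\end{proof}

\subsection{Translation invariant distributions}

\begin{proposition}\label{stationary}
Any $Y$-invariant probability measure $\mathbb P$ on $\K$ is concentrated on the flat measures.
\end{proposition}

\begin{proof}
We may suppose that $\mathbb P$ is ergodic, and write $\E$ for its expectation.
A function $\phi(\nu,x)$ is \emph{equivariant} if $\phi(\nu+u,x+u)=\phi(\nu,x)$ for all $u\in Y$.
If it is also bounded on slabs, the measure $\E[\phi\nu]$ is $Y$-invariant.
We let $\langle\phi\rangle$ be the mass that it gives to $\Pi^{-1}(B(0,1))$.
By \eqref{equi}, $\langle1\rangle=1$.

\emph{Step 1: removing the inactive coordinates.}
Letting $\rho\to\infty$ in Lemma \ref{BV} gives $\langle\int\|a(y)-a(x)\|\d P_{x,R}(y)\rangle\to0$.
Suppose that $j$ is inactive and $x,x',x''\in X$.
As $R\to\infty$, the relative densities of $P_{x,R}$, $P_{x',R}$ and $P_{x'',R}$ tend uniformly to 1.
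So Lemma \ref{median} gives
\[\liminf_{R\to\infty}\int|y_j-x_j|\d P_{x,R}(y)\geq\tfrac12|x'_j-x''_j|.\]
By Fatou's lemma, $a$ is almost surely constant on $X$.
We delete the inactive coordinates and use the notation of Lemma \ref{form}.
We have $\E\nu=\L_Y\times\beta$ for a compactly supported probability measure $\beta$ on $Y^\perp$.
After a fixed translation, $\beta$ has barycentre 0.
These changes preserve extremality, and all chords still lie in $V$.
Let $\bar Q=\int Q\d\beta=\langle Q\rangle$.

\emph{Step 2: the potential at infinity.}
Let $G_R=R^2(K_R*\nu-1)$.
By \eqref{max}, $G_R$ is non-positive and vanishes on $X$.
Given $z$ in a slab, choose $x\in X$ at a bounded distance from $z$ and compare
\[\partial_jG_R(z)=R\int\sgn(y_j-z_j)K_R(y-z)\d\nu(y)\quad\text{with}\quad R\int\sigma_j^x\d P_{x,R}=0.\]
Since $j$ is active, $P_{x,R}\{|y_j-x_j|\leq C\}=O(1/R)$.
Hence the $G_R$ are uniformly Lipschitz and bounded on each slab.
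By weak compactness and Mazur's lemma, some convex combinations of the $G_R$, with $R\to\infty$, converge locally uniformly for almost every $\nu$.
The limit $G$ is equivariant and satisfies the same bounds.
Since $\E[K_R*\nu(z)]=\int\varphi((z-b)/R)\d\beta(b)$, we have
\begin{equation}\label{G}
G\leq0,\qquad G=0\text{ on }X,\qquad\E G(z)=-Q(z)-\bar Q.
\end{equation}

Let $p_j$ be the orthogonal projection onto $H_j=\{u\in Y:u_j=0\}$.
Consider the image under $y\mapsto y_j$ of $c_jT^{1-n}\nu|_{\{\|p_jy\|\leq T\}}$, with $c_j$ chosen so that this is Lebesgue measure when $\nu=\L_Y$.
By Wiener's ergodic theorem \cite[Chapter 6]{krengel}, as $T\to\infty$ these images converge almost surely to a measure $\nu_j$ on $\R$.
It is their conditional expectation given the $H_j$-invariant sets.
Consequently, if a bounded equivariant $\phi$ depends only on $\nu$ and $x_j$,
\begin{equation}\label{marginal}
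\langle\phi\rangle=\E\int_{[0,1)}\phi\d\nu_j.
\end{equation}
Averaging over $T$ also gives $2R\int\chi(y_j)K_R(y)\d\nu(y)\to w_j\int\chi\d\nu_j$ for $\chi\in C_c(\R)$.
Now
\[R^2\partial_j\partial_kK_R(z)=\big(\sgn z_j\sgn z_k-2R\,\delta_{jk}\,\delta_0(z_j)\big)K_R(z).\]
With \eqref{equi}, this shows that $D^2G=M-\diag(w_j\nu_j)$ as distributions, where $\nu_j$ acts in the variable $z_j$.
Therefore the variables separate:
\[g(z):=G(z)+Q(z)=\sum_jg_j(z_j),\qquad g_j''=w_j(1-\nu_j).\]
Each $g_j'$ is equivariant, and is uniformly bounded because $g$ is Lipschitz on slabs.
By \eqref{G},
\begin{equation}\label{means}
\E g(z)=-\bar Q\quad\text{for all }z,\qquad\langle g\rangle=\bar Q.
\end{equation}

\emph{Step 3: a new centre.}
The function $N_j(t)=t-g_j'(t)/w_j$ is a distribution function of $\nu_j$.
Let $\zeta_j(t)=t+h_j(t)$ be its right continuous inverse.
Then $\zeta_j$ pushes Lebesgue measure forward to $\nu_j$, and $h_j$ is bounded and equivariant.
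For $u\in Y$ write $\zeta(u)=(\zeta_j(u_j))_j=u+h(u)$.
We claim that
\begin{equation}\label{two}
\E g(\zeta(0))=\langle g\rangle\qquad\text{and}\qquad\E[g(\zeta(0))-g(0)]=\E[h(0)\cdot Wh(0)].
\end{equation}

For the first identity, let $g^T(z)$ be the average of $g(z+u)$ over $u\in Y\cap B(0,T)$.
Then $g-g^T=\sum_j\phi_j(z_j)$, where each $\phi_j$ is bounded and equivariant.
By invariance and \eqref{marginal},
\[\E\phi_j(\zeta_j(0))=\lim_{S\to\infty}\frac1S\E\int_0^S\phi_j(\zeta_j(t))\d t=\E\int_{[0,1)}\phi_j\d\nu_j=\langle\phi_j\rangle.\]
So the identity holds for $g-g^T$.
By ergodicity and the Lipschitz bound, $g^T$ almost surely converges locally uniformly to the constant $-\bar Q$.
Dominated convergence gives the identity for $g$.

For the second, write
\[g_j(\zeta_j(t))-g_j(t)=\int_t^{\zeta_j(t)}w_j(r-N_j(r))\d r,\qquad w_jh_j(t)^2=\int_t^{\zeta_j(t)}2w_j(r-t)\d r.\]
Integrate over $t\in[0,S]$ and exchange the order of integration.
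For fixed $r$, the variable $t$ runs over the oriented interval from $N_j(r)$ to $r$.
So both integrals equal $\int_0^Sw_j(r-N_j(r))^2\d r+O(1)$.
Taking expectations, dividing by $S\to\infty$ and summing over $j$ proves the claim.

By \eqref{means} and \eqref{two}, $\bar Q=\frac12\E[h(0)\cdot Wh(0)]$.
Since $\zeta(0)=h(0)$, we obtain the key inequality
\[0\geq\E G(\zeta(0))=\bar Q-\E Q(h(0))=\tfrac12\E[h(0)\cdot Mh(0)].\]
But $M$ is a Gram matrix.
Hence, almost surely, $Mh(u)=0$ for almost every $u\in Y$.

\emph{Step 4: equality.}
Fix such a $\nu$ and a class $J$.
For $j\in J$ write $u_j=\epsilon_j\alpha_jq(u)$ with $\alpha_j>0$ and $\epsilon_j=\pm1$.
The signs of pairwise non-proportional linear functions are linearly independent.
So $Mh(u)=0$ means that, for every class,
\begin{equation}\label{classsum}
\sum_{j\in J}\epsilon_j\zeta_j(u_j)=\sum_{j\in J}\alpha_jq(u).
\end{equation}
Each term on the left is a non-decreasing function of $q(u)$.
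It follows that each $\zeta_j$ is continuous, that \eqref{classsum} holds for all $u$, and that $\zeta\colon Y\to\ell_1^m$ is an isometric embedding.

Let $x\in X$ and $\xi=W^{-1}Mx$.
Since $G=g-Q$ is maximal at $x$, its one sided derivatives give $N_j(x_j-)\leq\xi_j\leq N_j(x_j+)$.
That is, $x_j=\zeta_j(\xi_j)$.
On a class, $\epsilon_j(Mx)_j$ is independent of $j$ and $w_j=w(q)/\alpha_j$, so $\xi$ agrees there with some element of $Y$.
Thus \eqref{classsum} gives $M(x-\xi)=0$.
Hence $W\xi=M\xi$, and $\xi\in Y$ by Lemma \ref{form}.
This shows that $X\subset\zeta(Y)$, and Lemma \ref{full}, applied to $\zeta^{-1}_\#\nu$, gives $X=\zeta(Y)$.

In particular $h(u+te)-h(te)\in V$ for all $u,e\in Y$ and $t\in\R$.
Given a class $J$, choose $e$ with $e_j=0$ precisely for $j\in J$, and average over $t\in[0,S]$.
As $S\to\infty$ the coordinates outside $J$ tend to zero, since $h$ is bounded.
So the restriction of $h(u)-h(0)$ to $J$ lies in $V$.
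By \eqref{classsum} and the fact that $Y$ does not fold, it vanishes.
Therefore $h$ is constant and $\nu$ is flat.
\end{proof}

\subsection{Individual measures}

Proposition \ref{stationary} implies that a measure in $\K$ is nearly flat near most points.
To treat all points, we show that any defect extends along a hyperplane and then move along this hyperplane.

\begin{lemma}\label{reduce}
Suppose that some $\nu\in\K$ is not flat.
Then there are a sign system on $Y$ and a non-flat extremal measure $\nu'$, with support $X'\subset V$ contained in a slab, such that
\begin{enumerate}
\item every coordinate that is not straight vanishes on $X'$;
\item $v_j(Mv)_j\geq0$ for every $j$ and every chord $v$ of $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will choose $x^k\in X$ and $R_k\to\infty$.
We take $\nu'$ to be a limit of $\nu-x^k$, and take the limit sign system of $\nu-x^k$ at the radii $R_k$.
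Given (1), property (2) follows from Lemma \ref{chord} with $\theta\to0$.
If $a$ is constant on $X$, a constant sequence $x^k$ will do.

Otherwise there are $x,x'\in X$ and an inactive $j$ with $x_j<x_j'$.
Along a sequence $\rho\to\infty$, the images of $\rho^{-n}\nu$ under $y\mapsto(y/\rho,a(y))$ converge to a measure $\d\lambda_u(\alpha)\d\L_Y(u)$, with each $\lambda_u$ a probability measure.
Lemma \ref{BV} with $R=t\rho$ gives, for $0<t\leq1/2$,
\[\iint\Big(\iint\|\alpha-\alpha'\|\d\lambda_u\d\lambda_{u'}\Big)K_t(u-u')K_1(u)\d\L_Y(u')\d\L_Y(u)\leq Ct.\]
Letting $t\to0$ and using the triangle inequality, $\lambda_u$ is a Dirac mass at some $\bar a(u)$.
The same estimate bounds the gradients of $K_t*(\bar a\L_Y)$ in $L^1_{\mathrm{loc}}(Y)$, so $\bar a$ has locally bounded variation.
By Lemma \ref{median}, the sets $\{\bar a_j\leq x_j\}$ and $\{\bar a_j\geq x_j'\}$ both have $P_Y$ measure $1/2$.
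They therefore have locally finite perimeter and a common reduced boundary of positive $\H^{n-1}$ measure.

Let $S=\{y:x_j<y_j<x_j'\}$.
By Lemma \ref{chord}, $P_{x,\rho}(S)=O(1/\rho)$.
So we may suppose that $\rho^{1-n}\nu|_S$, rescaled by $\rho$, converges to a Radon measure.
At $\H^{n-1}$-a.e.\ point of the reduced boundary, this measure has finite upper $(n-1)$-density and $\bar a$ has an approximate jump \cite[Theorems 2.56 and 3.78]{afp}.
A diagonal argument at such a point gives $z^k\in Y$ and $R_k\to\infty$ with the following properties.
First, $\nu(S\cap B(z^k,R_k))\leq CR_k^{n-1}$.
Second, after centring at $z^k$ and rescaling by $R_k$, $a$ converges locally in measure to constants $a^\pm$ on two half-spaces $\{\pm q>0\}$, where $a_j^-\leq x_j$ and $a^+_j\geq x_j'$.

Fix $e\in Y$ with $q(e)=1$.
For $u\in(z^k+\ker q)\cap B(z^k,R_k/2)$, consider the chain of points $f(u+te)$ with $t\in\mathbb Z$ and $|t|\leq\epsilon_kR_k$.
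Let $S'$ be the middle third of $S$.
If $\epsilon_k\to0$ slowly enough, a proportion $1-o(1)$ of these chains visit both sides of $S'$.
Around each point of $X\cap S'$ there is a ball of fixed radius contained in $S$.
So, by Fubini's theorem, at least half of the chains have at most $C$ terms in $S'$.
A chain with both properties contains two points at a bounded distance on opposite sides of $S'$.
Let $x^k$ be one of them.
The $j$th coordinate is bounded and not constant on $X'$, so $\nu'$ is not flat.

After translating by $x^k$, passing to a subsequence and rescaling by $R_k$, the function $a$ still converges to a constant on each of $\{\pm q>0\}$.
Suppose that an inactive coordinate $l$ takes a value $c\neq0$ on $X'$, say $c>0$.
By Lemma \ref{median}, one of these constants has $l$th coordinate at least $c$.
Then $\sigma_l=1$ on the corresponding half-space and $l$ is straight.
This proves (1).
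\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose not, and let $\nu'$ be given by Lemma \ref{reduce}.
By enlarging the slab, we may suppose that $\nu'\in\K$.
Let $\psi(x)=\Lambda x$, so that $\psi_j(x)=x_j-\lambda_j(Mx)_j$.
For straight $j$, let $\omega_j(t,D)$ be the oscillation of $\psi_j$ on $\{x\in X':|(Mx)_j-t|\leq D\}$.

Suppose that $u^k\in Y$ and $\nu'-u^k$ converges to a flat measure.
Then there are points of $X'$ on which $\psi_j$ is constant up to $o(1)$ and for which the values $(Mx)_j-q_j(u^k)$ are $o(1)$-dense in $[-2D,2D]$.
By Lemma \ref{reduce} (2), if $(Mx)_j$ lies strictly between two of these values, then $x_j$ lies between the corresponding coordinates.
Therefore
\begin{equation}\label{osc}
\omega_j(q_j(u^k),D)\to0\quad\text{for every }D>0.
\end{equation}

Averages of the orbit of $\nu'$ over large balls in $Y$ accumulate only at invariant measures.
By Proposition \ref{stationary}, the set of $u\in Y$ for which $\nu'-u$ lies outside a given neighbourhood of the flat measures has asymptotic density zero.
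By \eqref{osc}, for all $\epsilon,D>0$ the set $\{t:\omega_j(t,D)>\epsilon\}$ has asymptotic density zero in $\R$.

Since $\nu'$ is not flat and $\ker\Lambda=Y$, some $\psi_i$ is not constant on $X'$.
This $i$ is straight; let $J$ be its class.
Choose $e\in\ker q_i$ with $q_j(e)\neq0$ for all straight $j\notin J$.
We can then find $t_k\in\R$ with $\omega_j(q_j(t_ke),k)\leq1/k$ for all such $j$.
If $v$ is a chord of a limit of $\nu'-t_ke$, then $\Lambda v$ is supported in $J$.
By Lemma \ref{algebra}, $v\in Y$, so the limit is flat.
Since $q_i(t_ke)=0$, \eqref{osc} gives $\omega_i(0,D)=0$ for every $D$.
This contradicts the choice of $i$.
\end{proof}

\section{Extremal measures that are nearly flat at infinity}\label{improve}

Throughout this section, $\Y$ is a compact set of planes in $V$, none of which folds, and $\nu$ is extremal with $0\in X\subset V$.

\begin{proposition}\label{decay}
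The following holds for all sufficiently small $\delta>0$.
Let $0<\tau\leq\delta$, $L\geq1/(\delta\tau)$ and $R>0$.
Suppose that, in $B(0,R)$, $X$ is $(Y_1,\delta,1)$-flat for some $Y_1\in\Y$ and $(Y_2,\tau,L)$-flat for some plane $Y_2\subset V$.
Then $X$ is $(Y_3,\tau/8,L)$-flat in $B(0,\tau^9R)$ for some plane $Y_3\subset V$.
\end{proposition}

\begin{proof}
Take a sequence of counterexamples with $\delta\to0$.
We omit its index and pass to subsequences freely; $o(\cdot)$ and $O(\cdot)$ refer to this sequence and are uniform in all points and chords.
The conclusion is not vacuous, so $L\leq2\tau^9R$.
Also $1=o(\tau L)$.

We may suppose that $Y_1\to Y\in\Y$.
Let $\Pi$ be the projection onto $Y$ and let $f$ be given by Lemma \ref{dense}.
The long chords $f(u)-f(0)$ show that $Y_2\to Y$.
For $v\in\R^m$, let $\bar v$ be the element of $Y_2$ with $\Pi\bar v=\Pi v$.
For some $\epsilon=o(1)$, every chord in $B(0,R/C)$ satisfies
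\begin{equation}\label{twoscales}
v=\Pi v+O(\epsilon|v|+1),\qquad v=\bar v+O(\tau|v|_L),
\end{equation}
where $|v|_L=\max(|v|,L)$.
For a short chord, the second estimate follows by writing it as the difference of two chords with lengths in $[L,CL]$.

\emph{Step 1: the inactive coordinates.}
Let $R_1=\tau R$ and $R_2=\tau^4R$.
By Lemma \ref{full}, $\nu_{0,R_2}\to\L_Y$.
We work with the limit sign system at the radius $R_2$, and claim that each coordinate $j$ is either straight or satisfies
\begin{equation}\label{negligible}
v_j=o(\tau|v|_L)\quad\text{for all chords in }B(0,\tau^6R).
\end{equation}
Active coordinates are straight, so let $j$ be inactive.
Apply Lemma \ref{chord} at the radius $R_1$ and let $p(u)=(M^{R_1}\bar u)_j$.
For chords in $B(0,\tau^3R)$,
\begin{equation}\label{first}
\Delta U_j=p(\Pi v)+O(\tau|v|_L).
\end{equation}

Suppose first that $|p|/\tau\to\infty$ and $p/|p|\to q$.
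If \eqref{negligible} fails, there is $x\in X\cap B(0,\tau^6R)$ with $x_j\neq0$, say $x_j>0$.
If $y\in X$ and $y/R_2\to u$ with $q(u)>0$, then $U_j(y)>U_j(x)$ by \eqref{first}, and so $y_j\geq x_j>0$.
Thus $\sigma_j=1$ on $\{q>0\}$ and $j$ is straight.

Otherwise we may suppose that $|p|=O(\tau)$.
By \eqref{first}, it suffices to show that
\begin{equation}\label{thick}
|v_j|\leq C\epsilon|\Delta U_j|+C.
\end{equation}
Let $v=x'-x$ with $x_j<x_j'$.
By \eqref{twoscales}, there is a $C\epsilon$-Lipschitz $F\colon Y\to\R$ with $y_j=F(\Pi y)+O(1)$ on $X\cap B(0,R/C)$.
By Lemma \ref{median}, each of $\{y_j\leq x_j\}$ and $\{y_j\geq x'_j\}$ has $\nu$ measure at least $cR_1^n$ in $B(0,CR_1)$.
The part of this ball above a unit ball of $Y$ has bounded $\nu$ measure.
So $\{F\leq x_j+C\}$ and $\{F\geq x'_j-C\}$ each fill a fixed proportion of a ball of radius $CR_1$ in $Y$.
The Poincar\'e inequality for the truncation of $F$ shows that, in this ball,
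\[\L_Y\{x_j+C<F<x_j'-C\}\geq c(v_j-2C)R_1^{n-1}/\epsilon.\]
If $C$ is large and $u$ lies in this set, then $B(f(u),1)\subset\{x_j<y_j<x'_j\}$.
Hence \eqref{thick} follows from \eqref{monotone}.

\emph{Step 2: functions of one variable.}
From now on $U$ is given by Lemma \ref{chord} at the radius $R_2$, and all points lie in $B(0,\tau^6R)$.
For straight $j$ let $p_j(u)=(M^{R_2}\bar u)_j$.
Then $p_j\to q_j\neq0$ and
\begin{equation}\label{U}
\Delta U_j=p_j(\Pi v)+O(\tau|v|_L),\qquad\Delta U_j=q_j(\Pi v)+o(|v|)+O(1).
\end{equation}
Fix $b^j\in Y$ with $q_j(b^j)=1$.
If $u\in\ker p_j$ is a unit vector, the chords $f(Lu\pm C\tau Lb^j)-f(0)$ have $\pm\Delta U_j>0$ and hence $\pm v_j\geq0$.
So $\bar u_j=O(\tau)$.
Consequently there is $r_j\in\R$ with $\bar u_j=r_jp_j(u)+O(\tau|u|)$ on $Y$, and necessarily $r_j\to\lambda_j$.
Set $r_j=0$ for the remaining coordinates and let $\psi_j(x)=x_j-r_jU_j(x)$.
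By \eqref{linear},
\begin{equation}\label{psi}
\Delta\psi=\Lambda'v+O(\tau^2|v|),\qquad\Lambda':=I-\diag(r_j)M^{R_2}\to\Lambda.
\end{equation}

Let $j$ be straight.
Then $\Delta\psi_j$ is both $O(\tau|v|_L)$ and $o(|v|)+O(1)$.
For $x,x'\in X\cap B(0,\tau^7R)$, we can replace $|v|$ by $|\Delta U_j|$ in these bounds.
Indeed, by \eqref{U} there are two points of the form $f(\Pi x+tb^j)$ with $|t|\leq C|\Delta U_j|+C$, at a bounded distance from each other, whose values of $U_j$ lie strictly on either side of $U_j(x')$.
Then $x'_j$ lies between their $j$th coordinates, so $\psi_j$ takes the value $\psi_j(x')+O(1)$ at both.

Thus, for some $\eta=o(1)$ with $\eta\geq\tau$, there is an $\eta$-Lipschitz $F_j\colon\R\to\R$ such that
\begin{equation}\label{ridge}
\psi_j=F_j(U_j)+O(1)\text{ on }X\cap B(0,\tau^7R),\qquad F_j(t)-F_j(t')=O(\tau|t-t'|_L).
\end{equation}
The second estimate holds for $|t|,|t'|\leq c\tau^7R$, where the values of $U_j$ are $C$-dense.

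\emph{Step 3: averaging along a level set.}
Fix a straight $i$, with class $J$.
By Lemma \ref{algebra} there is $\gamma\in\R^m$, orthogonal to $\Lambda V$, with $\gamma_i=1$ and $\gamma_j=0$ for all other $j\in J$.
Since $v-\bar v\in V$, \eqref{twoscales} and \eqref{psi} give
\begin{equation}\label{relation}
\gamma\cdot\Delta\psi=\gamma\cdot\Lambda'\bar v+o(\tau|v|_L).
\end{equation}
Choose $e\in\ker q_i$ with $q_j(e)\neq0$ for all straight $j\notin J$, and let $T=\tau^8R$.

Fix a chord $v=x'-x$ in $B(0,\tau^9R)$ with $|v|\geq L$.
Let $l=\tau|v|/\sqrt\eta$, so that $l\to\infty$ and $l=o(T)$, and let $N=\lfloor T/l\rfloor$.
Put $y^0=x$ and $y^{k+1}=f(\Pi y^k+le+t_kb^i)$ for $k<N$.
By \eqref{U} we can choose $t_k=o(l)$ so that $U_i(y^k)=U_i(x)+O(1)$ for all $k$.
Let $z^k=f(\Pi y^k+\Pi v)$.
For straight $j$, \eqref{U} and \eqref{ridge} give
\[\psi_j(z^k)-\psi_j(y^k)=\Phi_j(U_j(y^k))+o(\tau|v|),\qquad\Phi_j(t):=F_j(t+p_j(\Pi v))-F_j(t).\]
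For $j=i$, this equals $\psi_i(x')-\psi_i(x)+o(\tau|v|)$.

For straight $j\notin J$, the numbers $U_j(y^k)$ start at $o(T)$ and have increments $l(q_j(e)+o(1))$.
The function $\Phi_j$ is $O(\tau|v|)$ and varies by $O(\eta l)=o(\tau|v|)$ over one increment.
So, up to $o(\tau|v|)$, the average of $\Phi_j(U_j(y^k))$ over $k$ equals the mean of $\Phi_j$ between $0$ and $Tq_j(e)$.
By \eqref{ridge}, this mean is
\[p_j(\Pi v)\frac{F_j(Tq_j(e))-F_j(0)}{Tq_j(e)}+o(\tau|v|).\]
The coordinates that are not straight contribute $o(\tau|v|)$, by \eqref{negligible}.

Now average \eqref{relation} over the chords $z^k-y^k$.
We find that $\psi_i(x')-\psi_i(x)$ is, up to $o(\tau|v|)$, a linear function of $\Pi v$ that does not depend on the chord.
By \eqref{negligible} the same holds if $i$ is not straight.
By \eqref{psi} it then holds for $\Lambda(v-\bar v)$.
Since $\Lambda$ is injective on $V\cap Y^\perp$, there is a linear $S\colon Y\to V\cap Y^\perp$ with $v=\Pi v+S\Pi v+o(\tau|v|)$ for all such chords.
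Taking $Y_3$ to be the graph of $S$ gives a contradiction.
\end{proof}

Fix $\delta$ as in Proposition \ref{decay}, so small that no plane of $V$ within distance $\delta$ of $\Y$ folds.

\begin{corollary}\label{global}
If $X$ is $(Y_1,\delta,1)$-flat in $\R^m$ for some $Y_1\in\Y$, then $\nu$ is flat.
\end{corollary}

\begin{proof}
Let $\tau_k=8^{-k}\delta$ and $L_k=1/(\delta\tau_k)$.
Applying Proposition \ref{decay} inductively, with $R\to\infty$, gives planes $Y^k\subset V$ such that $X$ is $(Y^k,\tau_k,L_k)$-flat in $\R^m$, with $Y^0=Y_1$.
A limit of $\nu_{0,r}$ as $r\to\infty$ is therefore supported in a limit $Y$ of the $Y^k$, and equals $\L_Y$ by Lemma \ref{full}.
So $Y$ lies within distance $\tau_k$ of each $Y^k$; in particular it does not fold.
A chord with $L_k\leq|v|<L_{k+1}$ satisfies $\dist(v,Y)\leq2\tau_kL_{k+1}=16/\delta$.
Hence Theorem \ref{rigid} applies.
\end{proof}

\begin{proposition}\label{gap}
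There is $\epsilon>0$ such that, if $\nu_{0,r}$ lies within distance $\epsilon$ of $\{\L_Y:Y\in\Y\}$ for every $r\geq1$, then $\nu$ is flat.
\end{proposition}

\begin{proof}
For $r\geq1$ choose $Y_r\in\Y$ with $\nu_{0,r}$ within $\epsilon$ of $\L_{Y_r}$.
Given a chord $v=x'-x$, let $r=\max(1,\|x\|,\|x'\|)$, and call the chord \emph{bad} if $\dist(v,Y_r)>\delta|v|/2$.
It suffices to show that there are no bad chords when $\epsilon$ is small.
Indeed, applying this to each $\nu_{0,R}$ shows that $X$ is $(Y_R,\delta,1)$-flat in $B(0,R)$.
Letting $R\to\infty$, Corollary \ref{global} completes the proof.

Suppose that bad chords exist along a sequence with $\epsilon\to0$.
Choose one for which $|v|/r$ is at least half of its supremum over all bad chords.
Convergence of supports gives $|v|/r\to0$, and we may suppose that $Y_r\to Y\in\Y$.
The chords in $B(x,r/4)$ of length at least $5|v|$ are not bad, and the planes associated with them converge uniformly to $Y$.
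So the support of $\nu'=\nu_{x,5|v|}$ is eventually $(Y,\delta,1)$-flat in $B(0,R)$, where $R=r/(20|v|)\to\infty$.

By Proposition \ref{decay} with $\tau=\delta$, this support is $(Y_3,\delta/8,\delta^{-2})$-flat in $B(0,\delta^9R)$.
Since $\nu'_{0,R}\to\L_Y$, the distance from $Y_3$ to $Y$ is at most $\delta/8+o(1)$.
A limit of the measures $\nu'$ is flat by Corollary \ref{global}.
Its long chords, and hence all of its chords, satisfy $\dist(v,Y)\leq\delta|v|/4$.
This is violated by the limit of the bad chords.
\end{proof}

\section{Tangents and rectifiability}\label{conclusion}

The final step is the connectedness argument of Preiss \cite{preiss}.

\begin{proof}[Proof of Theorem \ref{structure}]
By Proposition \ref{oneflat}, $s=n$ is an integer.
If $n=1$, then $E$ is rectifiable by \cite{preiss-tiser}, so let $n\geq2$.
Let $E_r$ be the Borel set of points of $E$ at which the density is 1 and all tangents are flat.
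At almost every point of $E_r$, the sets $E$ and $E_r$ have the same tangents.
So $E_r$ is rectifiable by the Marstrand--Mattila criterion.

Let $x$ be a point of density 1 that satisfies the conclusion of Lemma \ref{tangents}.
The set $\Y=\{Y:\L_Y\in\Tan(E,x)\}$ is compact, and is non-empty by Proposition \ref{oneflat}.
Suppose that none of its elements folds.
We must show that $x\in E_r$.

Let $D(r)$ be the distance from $\mu_{x,r}$ to $\mathcal F=\{\L_Y:Y\in\Y\}$.
Then $D$ is continuous and $\liminf_{r\to0}D(r)=0$.
If $x\notin E_r$, choose $0<\epsilon<\limsup_{r\to0}D(r)$ as in Proposition \ref{gap}.
There are $r_k<r_k'\to0$ with
\[D(r_k')\to0,\qquad D(r_k)=\epsilon,\qquad D\leq\epsilon\text{ on }[r_k,r_k'].\]
The elements of $\mathcal F$ are invariant under rescaling, so $r_k'/r_k\to\infty$.
Any limit $\nu$ of $\mu_{x,r_k}$ therefore satisfies the hypothesis of Proposition \ref{gap}.
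It is a flat tangent, and so belongs to $\mathcal F$.
But its distance from $\mathcal F$ is $\epsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rectifiable sets satisfy \eqref{density} by \cite{kirchheim}.
Conversely, \eqref{density} implies that $s$ is an integer by Theorem \ref{structure}, and the case $s=1$ follows from \cite{preiss-tiser}.
If $s\geq2$, no $s$-dimensional subspace folds in $V$, and so $\H^s(E_f)=0$.
\end{proof}

\section{Some spaces in which the conjecture holds}\label{examples}

\begin{corollary}
Let $l_1,\dots,l_m$ be linear functionals on $\R^d$, any $d$ of which are linearly independent, and equip $\R^d$ with the norm $\sum_j|l_j(x)|$.
If $2\leq n\leq d$ and $m>2d-n$, then every Borel set of finite $\H^n$ measure that satisfies \eqref{density} with $s=n$ is $n$-rectifiable.
\end{corollary}

\begin{proof}
Identify the space with a subspace $V$ of $\ell_1^m$.
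A non-zero $z\in V$ has at least $m-d+1$ non-zero coordinates.
At most $d-n+1$ coordinates vanish on a given $(n-1)$-dimensional subspace of $V$.
Since $m-d+1>d-n+1$, no plane folds in $V$, and Theorem \ref{structure} applies.
\end{proof}

Thus $m\geq2d-1$ suffices for all dimensions, and $m\geq d+2$ suffices in codimension one.
An explicit example is the space of polynomials $p$ of degree less than $d$ with the norm $|p(1)|+|p(2)|+\dots+|p(2d-1)|$.

\end{document}
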